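\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\len}{\operatorname{length}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Extra automorphisms on $a$-number strata]{Extra automorphisms on
the $a$-number strata of the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every characteristic, the dimension of the locus of
principally polarized supersingular abelian varieties that have
$a$-number at least $a$ and an automorphism other than $\pm1$. This
determines the $a$-number strata on which Oort's conjecture holds,
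answering a question of Shimada and Takamatsu.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\mathcal{S}_g$ be the moduli space of
principally polarized supersingular abelian varieties of dimension
$g\geq2$ in characteristic $p$. Oort conjectured that the generic points
of $\mathcal{S}_g$ have automorphism group $\{\pm1\}$ (see \cite{EMO01}
problem 4). Viehmann proved this in \cite{Vi26}, apart from three
exceptions in characteristic $2$. Here we determine the size of the locus
with extra automorphisms in every $a$-number stratum of $\mathcal{S}_g$.

For $1\leq a\leq g$ let $\mathcal{S}_g(a)\subset\mathcal{S}_g$ be the
closed locus of all $(A,\lambda)$ with
$\dim\mathrm{Hom}(\alpha_p,A)\geq a$. Thus
$\mathcal{S}_g(1)=\mathcal{S}_g$ and $\mathcal{S}_g(g)$ is the finite set
of superspecial points. By Li and Oort \cite{LO98} for $a=1$, and by
Harashita \cite{Ha04} in general, $\mathcal{S}_g(a)$ is purely of
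dimension
\begin{equation}\label{eq:Harashita}
\fl{(g^2-a^2+1)/4}=\fl{g^2/4}-\fl{a^2/4}.
\end{equation}
Let $\mathcal{R}_g(a)\subset\mathcal{S}_g(a)$ be the closed locus where
$\mathrm{Aut}(A,\lambda)\neq\{\pm1\}$. We say that \emph{Oort's
conjecture holds for $\mathcal{S}_g(a)$} if $\mathcal{R}_g(a)$ contains
no irreducible component of $\mathcal{S}_g(a)$.

Let us recall what is known. For odd $p$ the original conjecture was
proved for $g=2$ in \cite{Ib20} and \cite{KP19}, for $g=3$ in
\cite{KYY21}, and for $g=4$ in \cite{Dr24} and \cite{KY24}. The last
paper also treats all even $g$ when $p\geq5$. The counterexamples for
$p=2$ and $g=2,3,4$ are due to Ibukiyama, to Karemaker, Yobuko and Yu,
and to Karemaker and Yu respectively. For general $g$ one has the
following.

\begin{thm}\label{thm:known}
(\cite{Vi26} theorem 1.1 and \cite{ST26a} theorem A) Oort's conjecture
holds for $\mathcal{S}_g(1)$ unless $p=2$ and $g\leq4$. It holds for
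$\mathcal{S}_g(2)$ if $p\geq5$ and $g\geq4$.
\end{thm}

Deeper in the stratification there are results on particular
subvarieties. The generic automorphism group is $\{\pm1\}$ on a union of
components of $\mathcal{S}_g(g-2)$ when $p$ is odd (see \cite{KY26}), and
on the supersingular part of certain Ekedahl-Oort strata when $p\geq5$
(see \cite{KY24} and \cite{ST26a}). In the introduction of \cite{ST26a}
Shimada and Takamatsu ask for the largest $a$ such that the conjecture
holds for $\mathcal{S}_g(a)$. We answer this by computing the dimension
of $\mathcal{R}_g(a)$ for all $g$, $a$ and $p$.

\begin{thm}\label{thm:main}
For $g\geq2$ and $1\leq a\leq g$ we have
\[
\dim\mathcal{R}_g(a)=\fl{(g-1)^2/4}-\fl{(a-1)^2/4}+\eta,
\]
where $\eta$ is as follows.
\begin{enumerate}
\item If $p\geq5$, then $\eta=0$.
\item If $p=3$, then $\eta=1$ when $g\geq4$ is even and
$g-3\leq a\leq g-1$, and $\eta=0$ otherwise.
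\item If $p=2$, then $\eta=0$ when $\fl{a/2}=\fl{g/2}$, $\eta=2$ when $g$
is even and $g-5\leq a\leq g-3$, and $\eta=1$ otherwise.
\end{enumerate}
Equivalently, $\mathcal{R}_g(a)$ has codimension $\fl{g/2}-\fl{a/2}-\eta$
in $\mathcal{S}_g(a)$.
\end{thm}

Without the term $\eta$, the formula gives the dimension of the locus of
products with an elliptic curve. So for $p\geq5$ no family with extra
automorphisms is larger than that locus. The correction comes from
automorphisms of order $p$.

\begin{cor}\label{cor:Oort}
Oort's conjecture holds for $\mathcal{S}_g(a)$ if and only if
$a\leq a_0$, where $a_0=1$ for $(g,p)=(2,3)$ and otherwise $a_0$ is given
by
\[
\begin{array}{c|ccc}
 & p\geq5 & p=3 & p=2\\ \hline
g\textrm{ even} & g-1 & g-3 & g-5\\
g\textrm{ odd} & g-2 & g-2 & g-4
\end{array}
\]
\end{cor}

The dimension of $\mathcal{R}_g(1)$ is the subject of the recent preprint
\cite{ST26b} by Shimada and Takamatsu, and we claim no novelty for the
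case $a=1$ of theorem \ref{thm:main}. Our proof treats all $a$ at once
and uses none of the results on automorphisms quoted above.

We work with self-dual Dieudonn\'e lattices that are stable under a given
automorphism, and we remove isotropic subspaces from the isocrystal one
at a time. Such reductions are familiar from the dimension formulas in
\cite{GHKR06} and \cite{Vi08}. The new point is to follow the $a$-number
and the automorphism through the reduction together. A step that
preserves the $a$-number almost always costs a stable lattice one
parameter, and the number $\eta$ records the exceptions.

\subsubsection{Conventions}

We work over an uncountable algebraically closed field $k$ of
characteristic $p$. This does not affect the dimensions above. Put
$W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$, and let $\D=W[F,V]$ be
the Dieudonn\'e ring. All isocrystals are isoclinic of slope $1/2$. If
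$N$ is one and $M\subset N$ is a $W$-lattice, we write
$g(M)=g(N)=\frac12\dim_LN$.

\section{\label{sec:lattices}Dieudonn\'e lattices}

This section contains the semilinear algebra that we need, and the
invariant by which we measure a family of lattices.

\subsection{Families}

The $W$-lattices between two given ones are the points of a perfect
projective scheme (see \cite{Zh17} and \cite{BS17}), and a quotient of
two $W$-lattices is a perfect algebraic group. By a \emph{family} we mean
a countable union of constructible subsets of such spaces. Sums,
intersections, duals and projections of lattices are constructible
operations, so the usual inequality for the dimension of fibres applies
to them. Since $k$ is uncountable, the dimension of a countable union is
the supremum of the dimensions. The groups below are finite-dimensional,
so they have an identity component of countable index.

\begin{lem}\label{lem:Lang}
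Let $\theta$ be a bijective $\sigma^r$-linear operator of slope zero on a
finite-dimensional $L$-vector space, with $r>0$. Let $A\subset B$ be
$W$-lattices with $\theta A\subset B$. Then the group
$\{u\,|\,(1-\theta)u\in B\}/A$ has dimension $\len(B/A)$. Its identity
component lies in $\Lambda/A$ for every $\theta$-stable $W$-lattice
$\Lambda\supset B$.
\end{lem}

\begin{proof}
By Lang's theorem $1-\theta$ is surjective on $\Lambda$. So every $u$ is
the sum of an element of $\Lambda$ and a $\theta$-fixed vector, and the
fixed vectors have countably many classes modulo $A$. If
$\Lambda_0\subset A$ is a $\theta$-stable $W$-lattice, then $1-\theta$ is
an isogeny on $\Lambda/\Lambda_0$. Hence the preimage of $B/\Lambda_0$
has dimension $\len(B/\Lambda_0)$. Now divide by $A/\Lambda_0$.
\end{proof}

\begin{lem}\label{lem:leading}
On a $\D$-module of finite length that is killed by $p$ we have
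$\dim\ker(F+V)\leq\dim\ker(F)$.
\end{lem}

\begin{proof}
Write the coordinate vector of an element as $w^{(p)}$. The equations for
$\ker(F+V)$ become $Aw^{(p^2)}+Bw=0$, where $A$ and $B$ are the matrices
of $F$ and $V$. The dimension of their zero set is at most that of the
zero set of the leading forms $Aw^{(p^2)}$.
\end{proof}

On an isocrystal $N$ put $\tau=-V^{-1}F$. This operator is
$\sigma^2$-linear of slope zero, and $F+V=V(1-\tau)$. For a Dieudonn\'e
lattice $M\subset N$ define
\[
b(M)=\len\bigl((M+\tau M)/M\bigr).
\]
Since $V(M+\tau M)=FM+VM$, we have $b(M)=g(M)-a(M)$, where $a(M)$ is the
$a$-number. In particular $b(M)\leq g(M)-1$ if $M\neq0$. The lattices
with $b(M)=0$ are $\tau$-stable, so there are countably many of them.

\begin{lem}\label{lem:surface}
If $g(M)=2$ and $b(M)=1$, then $\Lambda=M+\tau M$ is the only Dieudonn\'e
lattice that contains $M$ with colength one, and $\tau\Lambda=\Lambda$.
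\end{lem}

\begin{proof}
Any such lattice lies in $F^{-1}M\cap V^{-1}M$, which has colength
$a(M)=1$ over $M$. Apply this to $\Lambda$ and to
$\tau^{-1}\Lambda=M+\tau^{-1}M$.
\end{proof}

\subsection{Lattices with an automorphism}

Let $\gamma$ be an automorphism of $N$ of finite order. From now on a
\emph{subobject} is a $\gamma$-stable sub-isocrystal and a \emph{lattice}
is a $\gamma$-stable Dieudonn\'e lattice. Every subobject has a
complement. For lattices $A$ and $B$ put
\[
H(A,B)=\mathrm{Hom}_{\D[\gamma]}(A,B[1/p]/B).
\]
By taking graphs, this group parameterizes the lattices in
$A[1/p]\oplus B[1/p]$ that project onto $A$ and meet the second summand
in $B$.

Suppose that $A$ is generated over $\D[\gamma]$ by a $\tau$-fixed vector.
Evaluation at this vector embeds $H(A,B)$ in
\[
U(B)=\{u\,|\,(F+V)u\in B\}/B,
\]
which has dimension $g(B)$ by lemma \ref{lem:Lang}. The functor $H(A,-)$
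is left exact. So if $B_0$ is a graded piece of $B$ for a filtration of
$B[1/p]$ by subobjects, then
\begin{equation}\label{eq:monotone}
g(B)-\dim H(A,B)\geq g(B_0)-\dim H(A,B_0)\geq0.
\end{equation}

\subsection{The excess}

Now let $N$ carry a non-degenerate alternating form that satisfies
$\pr{Fx}{y}=\pr{x}{Vy}^\sigma$ and is preserved by $\gamma$. Write
$g=g(N)$. Let $X=X(N)$ be the family of self-dual Dieudonn\'e lattices
and let $X^\gamma\subset X$ consist of the $\gamma$-stable ones. If we
forget $\gamma$, then $N$ corresponds to a hermitian space of rank $g$
over the quaternion division algebra over $\mathbb{Q}_p$. So it is
determined by $g$, and it has a non-zero isotropic sub-isocrystal if
$g\geq2$.

For $n,b\geq0$ put
\[
d(n,b)=\sum_{\max(n-b,0)<j\leq n}\fl{j/2}.
\]
This function is non-decreasing in both variables, and it equals
$\fl{n^2/4}-\fl{(n-b)^2/4}$ for $b\leq n$. By (\ref{eq:Harashita}) and
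the uniformization theorem (\cite{RZ96} theorem 6.30), the family
$\{M\in X\,|\,b(M)\leq b\}$ has dimension $d(g,b)$. The definition gives
\begin{equation}\label{eq:d}
\begin{aligned}
d(n+2,b)&=d(n,b)+b\quad\textrm{for }b\leq n+1,\\
d(n+2,b+2)&=d(n,b)+n+1.
\end{aligned}
\end{equation}

\begin{defn}
Suppose $N\neq0$ and let $Z\subset X$ be a family on which $b(M)$ has the
constant value $b$. The \emph{excess} of $Z$ is
$\eps(Z)=\dim(Z)-d(g-1,b)$. We write $\eps(\gamma,b)$ for the excess of
$\{M\in X^\gamma\,|\,b(M)=b\}$, which is $-\infty$ if this set is empty.
\end{defn}

Let $N=N_1\oplus N_2$ be an orthogonal decomposition into subobjects and
put $g_i=g(N_i)$. For $M\in X^\gamma$ let $M_i=M\cap N_i$. The projection
of $M$ to $N_i$ is the dual lattice $M_i^\vee$. The module
\[
Q(M)=M/(M_1\oplus M_2)
\]
is the graph of an isomorphism $M_1^\vee/M_1\cong M_2^\vee/M_2$. Its
length is even, because the form is alternating.

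\begin{lem}\label{lem:gluing}
In this situation the following holds.
\begin{enumerate}
\item If $g_1,g_2\geq1$, then a family on which $Q(M)=0$ has excess at
most $0$.
\item If $g_1=1$, then the fibres of $M\mapsto M_2$ have dimension at
most $1$. If moreover $F$ kills $Q(M)$, then $Q(M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we need $d(g_1,b_1)+d(g_2,b_2)\leq d(g-1,b_1+b_2)$ for
$b_i\leq g_i-1$. The last $b_2$ terms of the sum on the right dominate
$d(g_2,b_2)$, since $g-1\geq g_2$. The others dominate $d(g_1,b_1)$,
since $g-1-b_2\geq g_1$.

In (2) the lattices in $N_1$ are the $F^iM_1$, so they are countable in
number. Given $M_1$ and $M_2$, two gluing isomorphisms differ by an
automorphism of $M_1^\vee/M_1$, and these lie in $H(M_1^\vee,M_1)$, which
has dimension at most $1$. If $F$ kills $M_1^\vee/M_1$, then its length
is at most one and even.
\end{proof}

\section{\label{sec:steps}Removing an isotropic subspace}

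In this section we compare $X^\gamma$ with the corresponding family for a
smaller isocrystal.

\subsection{One step}

Call a simple subobject a \emph{block} if its lattices form a chain with
successive quotients of length one. Every subobject with $g=1$ is a
block. A lattice in a block is $\tau$-stable, as $\tau$ preserves
volumes. So it is spanned by $\tau$-fixed vectors, and any of these
outside the maximal sublattice generates it over $\D[\gamma]$.

Let $N^+$ be an isotropic block. Choose a decomposition into subobjects
\[
N=N^+\oplus N'\oplus N^-,
\]
where $N^-$ is isotropic and dual to $N^+$, and $N'$ is orthogonal to
both. We call this a \emph{step} from $N'$ to $N$ and put $g'=g(N')$. For
$M\in X^\gamma$ let $M^+$, $M'$ and $M^-$ be the graded pieces for the
filtration $N^+\subset N^+\oplus N'\subset N$, and let
$M_0=M\cap(N^+\oplus N')$. Then $M'$ is self-dual and $M^+$ is dual to
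$M^-$.

A \emph{fibre} of the step is the set of all $M\in X^\gamma$ with given
$M^-$ and $M'$. There are only countably many choices for $M^-$. Fix a
fibre, put $b'=b(M')$, and choose a $\tau$-fixed generator $v_0$ of
$M^-$. For $M$ in the fibre lift $v_0$ to
\[
v=v_0+u+z\in M,\qquad u\in N',\quad z\in N^+.
\]
Any representative of the class of $u$ modulo $M'$ occurs for some lift.

\begin{prop}\label{pro:step}
On a fibre the following holds.
\begin{enumerate}
\item The class of $u$ lies in $H(M^-,M')$. The lattices with a given
class form a family of dimension at most $\dim H(M^-,M^+)$. In
particular, the fibre has dimension at most $g'+g(N^+)$.
\item We have $b(M)\geq b'$. If $g(N^+)=1$, then $b(M)\leq b'+2$.
\item For $j=0,1$ the lattices with $b(M)=b'+j$ form a family of
dimension at most $b'+j$.
\end{enumerate}
\end{prop}

\begin{proof}
The class of $u$ is the element of $H(M^-,M')$ that describes the image
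of $M$ in $N'\oplus N^-$. It determines $M_0$, which is dual to this
image, and $M=M_0+\D[\gamma]v$. If a second lattice contains
$v_0+u+\tilde z$, then $v_0\mapsto z-\tilde z$ is an element of
$H(M^-,M^+)$. This proves (1).

Put $P=M+\tau M\subset V^{-1}M$. Its graded pieces are $M^-$,
\[
P'=M'+\tau M'+\D[\gamma](1-\tau)u
\]
and a lattice $P^+$ between $M^+$ and $V^{-1}M^+$. So $b(M)=b'+i+j$,
where $i$ is the length of $P'/(M'+\tau M')$ and $j$ that of $P^+/M^+$.
The vector $(1-\tau)u$ lies in $V^{-1}M'$, and $F$ and $V$ kill
$V^{-1}M'/(M'+\tau M')$. If $g(N^+)=1$, then $v_0$ generates $M^-$ over
$\D$, so we may replace $\D[\gamma]$ by $\D$ and get $i,j\leq1$. This
proves (2).

We claim that $i>0$ implies $j>0$. If $i>0$, there is an
$x\in M'\cap\tau M'$ with $\pr{(1-\tau)u}{x}\notin W$. Lift it to
$x+y\in M$ and to $x+\tilde y\in\tau M$, with $y,\tilde y\in N^+$. Both
$\pr{v}{x+y}$ and $\pr{\tau v}{x+\tilde y}$ are integral. Subtracting
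gives $\pr{v_0}{y-\tilde y}\notin W$. So $y-\tilde y$ is in $P^+$ but not
in $M^+$.

Hence in (3) we have $i=0$, that is $(1-\tau)u\in M'+\tau M'$. By lemma
\ref{lem:Lang} this leaves at most $b'$ parameters for $u$. Since $N^+$
is a block, $P^+$ is determined by $j$. Moreover
$(1-\tau)v\in M_0+\tau M_0+P^+$, and this module meets $N^+$ in $P^+$. So
two lattices with the same $u$ and $j$ satisfy
$(1-\tau)(z-\tilde z)\in P^+$. This leaves at most $j$ parameters for $z$
modulo $M^+$.
\end{proof}

\subsection{\label{sub:towers}Towers}

Suppose that $g(N^+)=1$ and $N'\neq0$. Let $Z\subset X^\gamma$ be a
family on which $b=b(M)$ and $b'=b(M')$ are constant, and let $Z'$ be its
image under $M\mapsto M'$. We call $b-b'\in\{0,1,2\}$ the \emph{type} of
the step on $Z$. We say that the step \emph{loses $r$} on $Z$ if $Z$
meets every fibre in dimension at most $g'+1-r$.

\begin{cor}\label{cor:excess}
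Put $a'=g'-b'$. Then
\[
\eps(Z)-\eps(Z')\leq
\begin{cases}
0 & \textrm{for a step of type }0,\\
-\fl{(a'-1)/2} & \textrm{for a step of type }1,\\
1-r & \textrm{for a step of type }2\textrm{ that loses }r.
\end{cases}
\]
\end{cor}

\begin{proof}
Combine proposition \ref{pro:step} with (\ref{eq:d}) for $n=g'-1$. For
type $1$ also use $d(n,b'+1)=d(n,b')+\fl{(a'-1)/2}$.
\end{proof}

A \emph{tower} is a sequence $N^{(0)}\neq0,N^{(1)},\dots,N^{(n)}=N$ of
steps with $g(N^+)=1$. Each $M\in X^\gamma$ induces self-dual lattices
$M^{(i)}\subset N^{(i)}$. To bound $\eps(\gamma,b)$ we may restrict to a
non-empty family $Z$ on which all numerical invariants of the $M^{(i)}$
that we consider are constant. We then write $\eps_i$ for the excess of
the image of $Z$ in $X(N^{(i)})$.

The $a$-number never decreases along a tower, and a step of type $1$
raises it by one. So corollary \ref{cor:excess} has the following
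consequence.

\begin{cor}\label{cor:type-one}
If $\eps_0\leq\eps_1\leq\dots\leq\eps_n$, then at most two steps have
type $1$.
\end{cor}

\section{\label{sec:tame}Tame automorphisms}

In this section and the next we assume that $\gamma\neq\pm1$, and that
either $\gamma$ has prime order or $\gamma^2=-1$. We put
$N_1=\ker(\gamma-1)$ and $N_2=\mathrm{im}(\gamma-1)$, and we let $\pi$ be
the orthogonal projection onto $N_2$.

\begin{prop}\label{pro:tame}
If the order of $\gamma$ is prime to $p$, then $\eps(\gamma,b)\leq0$.
\end{prop}

\begin{proof}
Here $\pi\in\mathbb{Z}_p[\gamma]$, so $Q(M)=0$. If $N_1\neq0$, we apply
lemma \ref{lem:gluing}. So assume that $N_1=0$.

Suppose that $\gamma$ has order $3$ or $4$. The simple subobjects have
$g=1$. If $\mathbb{Q}_p[\gamma]$ is a field, then $N$ corresponds to a
hermitian space of rank $g$ over it, which is isotropic for $g\geq3$.
Otherwise all simple subobjects are isotropic. So there is a tower with
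$g(N^{(0)})\leq2$. The two eigenspaces of $\gamma$ are $\tau$-stable and
dual to each other, so they contribute equally to $b$. Hence
$b(M^{(0)})=0$ and $\eps_0=0$. In each step the identity component of
$U(M^+)$ is $V^{-1}M^+/M^+$. This line is dual to $M^-/FM^-$, so $\gamma$
acts on the two lines by inverse eigenvalues, which are distinct.
Therefore $\dim H(M^-,M^+)=0$ and the step loses $1$. Now use corollary
\ref{cor:excess}.

Suppose that $\gamma$ has prime order $2h+1\geq5$ and write $g=hm$. The
self-dual $\gamma$-stable $W$-lattices form the affine Grassmannian of an
unramified group $G$ over $\mathbb{Q}_{p^2}$ with
$G_L\cong\mathrm{GL}_m^h$, the centralizer of $\gamma$ in a symplectic
group. In these terms $\tau=\beta\sigma^2$ for some $\beta\in G(L)$.
Since $pM\subset\tau M\subset p^{-1}M$, the relative position $\mu$ of
$M$ and $\tau M$ has $b$ coordinates $\pm1$, and its other coordinates
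are zero. By \cite{Zh17} theorem 3.1 a non-empty affine Deligne-Lusztig
variety $X_{\leq\mu}(\beta)$ has dimension
$\pr{\rho}{\mu-\nu_\beta}-\frac12\mathrm{def}(\beta)\leq\pr{\rho}{\mu}$,
where $\rho$ is half the sum of the positive roots. As $2m+b\leq2g$, we
have
\[
\pr{\rho}{\mu}\leq b(m-1)/2\leq b(2g-2-b)/4.
\]
The integer part of the last number is at most $d(g-1,b)$.
\end{proof}

\section{\label{sec:wild}Wild automorphisms}

In this section we bound the excess when $p$ divides the order of
$\gamma$.

Unless $\gamma$ is an involution, it generates on $N_2$ a totally
ramified extension $K$ of $\mathbb{Q}_p$ of even degree $2h$, and every
lattice in $N_2$ is stable under the integers of $K$. Let $\varpi$ be a
uniformizer of $K$. The operator $\varphi=\varpi^{-h}F$ on $N_2$ has
slope zero. So the simple subobjects of $N_2$ are lines over $K\otimes L$.
They are blocks with $g=h$. The form on $N_2$ corresponds to a hermitian
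form of rank $m=g_2/h$ over $K$. In particular $N_2$ contains an
isotropic block if $m\geq3$.

\subsection{The case $p\geq5$}

\begin{prop}\label{pro:five}
If $\gamma$ has order $p\geq5$, then $\eps(\gamma,b)\leq0$.
\end{prop}

\begin{proof}
Here $h\geq2$. First suppose that $N_2$ contains an isotropic block and
consider the corresponding step, so that $g=g'+2h$. The lattices $M'$
with $b(M')=b'$ have at most $d(g',b')$ parameters. If $b\leq b'+1$, then
proposition \ref{pro:step} and (\ref{eq:d}) bound the dimension by
\[
d(g',b')+b\leq d(g'+2,b)\leq d(g-1,b).
\]
If $b\geq b'+2$, they bound it by
\[
d(g',b')+g'+h\leq d(g-3,b')+g-2=d(g-1,b'+2)\leq d(g-1,b).
\]

So we may assume that $m\leq2$. In a step with $N^\pm\subset N_1$ the
lattice $M'$ has a graded piece $B$ in a block of $N_2$, and
$H(M^-,B)\subset\varpi^{-1}B/B$ has dimension at most $1<h$. By
(\ref{eq:monotone}) the step loses $1$. This reduces us to the case
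$g_1\leq1$. We may also assume that $b\geq1$.

If $m=1$, there are countably many $M_2$. Then $X^\gamma$ is countable
for $g_1=0$, and for $g_1=1$ lemma \ref{lem:gluing} gives
$\dim X^\gamma\leq1\leq d(h,b)$. If $m=2$, then $M_2$ is an extension of
a lattice in a block by a lattice $B$ in another block. It is described
by a class $u\in B[1/p]/B$. The vector $(1-\tau)u$ lies in
$(M_2+\tau M_2)\cap B[1/p]$, which has colength at most $t=\min(b,h)$
over $B$. So $M_2$ has at most $t$ parameters, and $M$ at most $t+g_1$.
Finally, $t+g_1\leq d(2h-1+g_1,b)$ because $h\geq2$.
\end{proof}

\subsection{Ramified quadratic actions}

Now let $h=1$, so that $p=3$ and $\gamma$ has order $3$, or $p=2$ and
$\gamma^2=-1$. For a lattice $B$ in a subobject of $N_2$ put
\[
s(B)=\len\bigl(B/(B\cap\varphi B)\bigr)\quad\textrm{and}\quad
\Gamma(B)=\varpi^{-1}(B\cap\varphi B).
\]
The lattice $\Gamma(B)$ contains $B+\varphi B$ and has colength
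$g(B)-s(B)$ over $B$. Since $\tau B=\varphi^2B$, we have $b(B)=0$ if
$s(B)=0$.

\begin{lem}\label{lem:ramified}
Let $A$ be a lattice in a block.
\begin{enumerate}
\item If the block lies in $N_2$, then evaluation at a $\varphi$-fixed
generator of $A$ embeds $H(A,B)$ in
$\{u\,|\,(1-\varphi)u\in\Gamma(B)\}/B$.
\item If the block lies in $N_1$ or in $N_2$, then
$\dim H(A,B)\leq g(B)-s(B)$.
\item If $g(B)=2$ and $b(B)=1$, then $\Gamma(B)=B+\varphi B=B+\tau B$,
and this lattice is $\varphi$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
The generator in (1) is killed by $F-\varpi$ and by $V-p/\varpi$. For its
image $u$ this says that $\varpi(1-\varphi)u$ lies in $B$ and in
$\varphi B$. With lemma \ref{lem:Lang} this also gives (2) for a block in
$N_2$. For a block in $N_1$, the group $H(A,B)$ lies in the kernel of
$F+V$ on $\varpi^{-1}B/B$. There $F$ has rank $s(B)$, so we can apply
lemma \ref{lem:leading}.

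In (3) we have $0<s(B)\leq2-s(B)$. So all three lattices have colength
one over $B$, and they agree by lemma \ref{lem:surface}. It follows that
$\varphi(B+\varphi B)=\varphi B+\tau B$ is the same lattice.
\end{proof}

\begin{prop}\label{pro:four}
If $p=2$ and $\gamma^2=-1$, then $\eps(\gamma,b)\leq1$.
\end{prop}

\begin{proof}
For $g\leq2$ we have $\dim X\leq1$. For $g\geq3$ choose a step and use
induction and corollary \ref{cor:excess}. Where $s(M')\geq1$ the step
loses $1$ by lemma \ref{lem:ramified}. The $M'$ with $s(M')=0$ form a
countable family, of excess at most $0$.
\end{proof}

\subsection{The case $p=3$}

Let $\gamma$ have order $p=3$ and put $\delta=\gamma-\gamma^{-1}$. On
$N_2$ we have $\delta^2=-3$ and we take $\varpi=\delta$, so that
$\tau=\varphi^2$. The form
\[
(x,y)=\pr{\delta x}{y}
\]
is symmetric, has radical $N_1$, and is integral on every $M\in
X^\gamma$. On $N_2$ it satisfies $(\varphi x,\varphi y)=(x,y)^\sigma$. We
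will use the following remark twice. If $B^\vee\subset B\subset C$ are
$W$-lattices in a non-degenerate subobject of $N_2$, and $(\,,\,)$ is
integral on $C$, then $\delta C\subset C^\vee$ and hence
\begin{equation}\label{eq:volume}
\len(C/B)\leq g(B)/2.
\end{equation}

\begin{lem}\label{lem:three-trivial}
A step with $N^\pm\subset N_1$ loses $1$. It loses $2$ on the fibres with
$\dim H(M^-,M')<g'$, provided that $g_2\geq4$.
\end{lem}

\begin{proof}
We have $(u,u)=(v,v)\in W$. If this condition fails somewhere on each
component of $H=H(M^-,M')$, then $u$ has at most $\dim(H)-1$ parameters,
and both claims follow. Otherwise, by taking second differences, we find
that $(\,,\,)$ is integral on the $W$-span $C$ of the identity component
of $H$. The kernel of the projection $H\to N_2/\pi M'$ lies in
$U(M'\cap N_1)$, which has dimension $g'-g_2$. So (\ref{eq:volume})
applied to $\pi M'\subset\pi C$ gives $\dim(H)\leq g'-g_2/2$.
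\end{proof}

\begin{lem}\label{lem:three-omega}
Suppose that $g_1\leq1$. A step with $N^\pm\subset N_2$ and $N'\neq0$
loses $1$. Suppose moreover that $N_1=0$ and $b'\geq1$. Then the step
loses $2$ if $g'\geq4$, and it is not of type $2$ if $g'=2$.
\end{lem}

\begin{proof}
Take $v_0$ to be $\varphi$-fixed. Write $u=u_1+u_2$ with $u_i\in N_i$ and
put $w=(1-\varphi)u_2$. Then $w\in\Gamma(\pi M')$ by lemma
\ref{lem:ramified}. For $y=\pi v$ both $(y,y)$ and
$(\varphi y,\varphi y)$ are integral, and
$(y,\varphi y)=-\pr{y}{Fy}\equiv\pr{u_1}{Fu_1}$ modulo $W$. The vector
$(1-\varphi)y$ differs from $w$ by an element of $N^+$. Therefore
\begin{equation}\label{eq:quadric}
(w,w)+2\pr{u_1}{Fu_1}\in W.
\end{equation}

Let $N_1=0$ and put $s=s(M')$. If $(\,,\,)$ is not integral on
$\Gamma(M')$, then (\ref{eq:quadric}) leaves at most $g'-s-1$ parameters
for $u$. If it is integral, then $u$ has at most $g'-s\leq g'/2$
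parameters by (\ref{eq:volume}). As $b'\geq1$ implies $s\geq1$, this
gives the stated losses. If $g'=2$ and $b'=1$, then
$(1-\tau)u=(1+\varphi)w$ lies in $M'+\tau M'$ by lemma
\ref{lem:ramified}. So $i=0$ in the proof of proposition \ref{pro:step},
and the type is not $2$.

Let $g_1=1$. If $s(\pi M')\geq1$, the step loses $1$ by
(\ref{eq:monotone}) and lemma \ref{lem:ramified}. Otherwise
$F\pi M'=\delta M'\subset M'$, so $Q(M')=0$ by lemma \ref{lem:gluing}.
Then $M_1'=M'\cap N_1$ is self-dual, and $\pr{x}{Fx}\notin W$ for a
generator $x$ of $V^{-1}M_1'$. This $x$ lies in the identity component of
$U(M')$, and the second difference of (\ref{eq:quadric}) in the direction
$x$ is $4\pr{x}{Fx}$. So (\ref{eq:quadric}) fails somewhere on each
component of $U(M')$.
\end{proof}

\begin{lem}\label{lem:three-core}
If $N\neq0$ has no isotropic block, then $\eps(\gamma,b)\leq0$. This also
holds for $\gamma=1$.
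\end{lem}

\begin{proof}
We have $g_1\leq1$ and $g_2\leq2$, and $Q(M)$ has length at most $g_2$
since $\delta$ kills it. We claim that there are only countably many
$M_2$. It is enough to consider $g_2=2$ and $b(M_2)=1$. Then
$\Lambda=M_2+\varphi M_2$ is $\varphi$-stable and
$M_2\cap\varphi M_2=\delta\Lambda$ by lemma \ref{lem:ramified}.

If $Q(M)=0$, then $\Lambda^\vee=\delta\Lambda$. So $(\,,\,)$ is perfect
on the $\mathbb{Z}_3$-lattice $\Lambda^\varphi$, and it vanishes modulo
$3$ on $\delta\Lambda^\varphi$. Hensel's lemma gives a non-zero
$x\in\Lambda^\varphi$ with $(x,x)=0$. Then $Lx+L\delta x$ is an isotropic
block, which is excluded. So $M_2^\vee=\delta^{-1}M_2$. In this case
$\Lambda$ is self-dual, and $M_2/\delta\Lambda$ is one of the two
isotropic lines of the non-degenerate form $(\,,\,)$ on
$\Lambda/\delta\Lambda$. This proves the claim.

If $Q(M)=0$ or $b=0$, we are left with countably many $M$. Otherwise
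$g_1=1$ and $g_2=2$, and by lemma \ref{lem:gluing} the dimension is at
most $1=d(2,b)$.
\end{proof}

\begin{prop}\label{pro:three}
Let $\gamma$ have order $p=3$. If $g_2=2$, assume that $N_2$ has no
isotropic block. Then $\eps(\gamma,b)\leq1$, and equality implies that
$g\geq4$ is even and $1\leq b\leq3$.
\end{prop}

\begin{proof}
Build a tower from the top. First remove isotropic blocks from $N_1$ as
long as possible. Then do the same in $N_2$, but stop before reaching
zero. Every step loses $1$, so $\eps_0\geq\eps_1\geq\dots\geq\eps_n$.

Suppose that $\eps_n\geq1$. By lemma \ref{lem:three-core} the bottom
$N^{(0)}$ contains an isotropic block. So it lies in $N_2$ and has $g=2$.
Hence $g_1$ and $g_2$ are even, and $g_2\geq4$ by assumption. Also
$b(M^{(0)})=1$ and all $\eps_i$ equal $1$. By lemma \ref{lem:three-omega}
the first step is not of type $2$ and the other steps in $N_2$ lose $2$.
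Since $s(M^{(0)})\geq1$, the steps in $N_1$ also lose $2$, by
(\ref{eq:monotone}) and lemmas \ref{lem:ramified} and
\ref{lem:three-trivial}. So there is no step of type $2$, and corollary
\ref{cor:type-one} gives $1\leq b\leq3$.
\end{proof}

\subsection{Involutions for $p=2$}

Let $p=2$ and $\gamma=1-2\pi$. For $M\in X^\gamma$ the module $Q(M)$ is
killed by $p$. Let $q(M)$ be the rank of $F$ on $Q(M)$. By duality it is
also the rank of $V$. Neither $Q(M)$ nor $q(M)$ changes when we replace
$\gamma$ by $-\gamma$.

Consider a step with $N^\pm\subset N_1$, where $N_2\neq0$. We allow
$N'=N_2$. Put $B=M'\cap N_2$, so that $Q(M')=B^\vee/B$. We have
\[
M_2\subset B\subset B^\vee\subset M_2^\vee=B^\vee+\D\pi u.
\]
So $Q(M')$ is a subquotient of $Q(M)$, and $q(M')\leq q(M)$.

\begin{lem}\label{lem:two}
Such a step has the following properties.
\begin{enumerate}
\item It loses $q(M')$.
\item It loses $2$ where $Q(M')\neq0$, $q(M')=0$ and $q(M)\leq1$.
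\item It loses $1$ where $q(M)=0$.
\item If $N'=N_2$, $g'=2$, $b'=1$ and the type is $2$, then $q(M)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\pi\colon U(M')\to N_2/B^\vee$ is $U(M'\cap N_1)$, of
dimension $g'-g_2$. So the step loses $r$ if $\pi u$ has at most $g_2-r$
parameters modulo $B^\vee$.

(1) Since $2\pi u=(1-\gamma)v$ is in $B$, the class of $\pi u$ lies in
the kernel of $F+V$ on $p^{-1}B/B^\vee\cong B/pB^\vee$. The cokernel of
$F$ on this module has length
\[
\len\bigl(B/(FB+pB^\vee)\bigr)
=g_2-\len\bigl((B+VB^\vee)/B\bigr)=g_2-q(M').
\]
Now apply lemma \ref{lem:leading}.

(2) Let $I$ be the image of $F$ on $M_2^\vee/M_2$. If $F\pi u\notin B$,
then $I$ is not contained in $B/M_2$. If $V\pi u\notin B$, then $FB^\vee$
pairs non-integrally with $\pi u$. As $FB^\vee\subset B$, this shows that
$I$ meets $B/M_2$ non-trivially. So $q(M)\leq1$ forces $\pi u$ to lie in
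$F^{-1}B$ or in $V^{-1}B$. Both have colength $g_2-\len Q(M')\leq g_2-2$
over $B^\vee$.

(3) By (2) we may assume that $B=B^\vee$. We have $F\pi u\in M_2$, so
$\pi u\in F^{-1}B$ and $\pr{F\pi u}{\pi u}\in W$. The sesquilinear form
$\pr{Fx}{y}$ is not integral on $F^{-1}B$. By polarization it is not
integral on the diagonal either, so this is a non-trivial condition.

(4) If $M_2^\vee$ has colength at most one over $M'$, then lemma
\ref{lem:surface} shows that $u$ and $(1-\tau)u$ lie in $M'+\tau M'$. So
the type is not $2$. Otherwise $Q(M)$ has length $4$. Then it equals
$M_2^\vee/pM_2^\vee$, on which $F$ has rank $2$.
\end{proof}

\begin{prop}\label{pro:two}
If $\gamma$ has order $p=2$, then $\eps(\gamma,b)\leq2$, and equality
implies that $g$ is even and $3\leq b\leq5$.
\end{prop}

\begin{proof}
If $g_1$ and $g_2$ are odd, choose a tower such that both eigenspaces of
$N^{(0)}$ have $g=1$. Otherwise choose one such that $N^{(0)}$ lies in
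one eigenspace and has $g\leq2$, while the first step uses blocks from
the other eigenspace. Then lemma \ref{lem:two} applies to every step,
either for $\gamma$ or for $-\gamma$.

Put $q_i=q(M^{(i)})$. By (1) and (3) of the lemma, $\eps_i>\eps_{i-1}$ is
only possible at a step of type $2$ with $q_{i-1}=0<q_i$. So the excess
increases at most once, and then by one. Since $\eps_0\leq1$, we get
$\eps_n\leq2$.

Suppose that $\eps_n=2$. Then $\eps_0=1$, the excess increases once, and
it never decreases. So $g(N^{(0)})=2$, $b(M^{(0)})=1$ and $q_0=0$. By
lemma \ref{lem:gluing} the bottom $N^{(0)}$ lies in one eigenspace, and
$Q(M^{(i)})\neq0$ for all $i\geq1$. Let the step from $N^{(i-1)}$ to
$N^{(i)}$ be the first one of type $2$. The increase has not yet happened
before this step, so $q_{i-1}=0$. It follows that $q_i\geq2$: for $i=1$
by (4), and for $i>1$ by (2), as the excess does not decrease. By (1) all
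later steps lose $2$, so none of them has type $2$. Thus exactly one step
has type $2$, and corollary \ref{cor:type-one} gives $3\leq b\leq5$.
\end{proof}

\section{\label{sec:examples}Families with extra automorphisms}

In this section we construct the families that account for the term
$\eta$.

\subsection{Lagrangian families}

Let $g=2c$ and write $N=N^+\oplus N^-$ with $N^\pm$ isotropic. If
$A\subset N^-$ is a $\tau$-stable Dieudonn\'e lattice, with dual
$A^\vee\subset N^+$, then $\Lambda=A\oplus F^{-1}A^\vee$ satisfies
$F\Lambda=V\Lambda=\Lambda^\vee$. So every Lagrangian subspace of
$\Lambda/\Lambda^\vee$ gives a point of $X$. Call this family
$X_\Lambda$. It generalizes the families of Moret-Bailly \cite{MB81}.
Harashita \cite{Ha10} and Hoeve \cite{Ho08} used it to describe the
supersingular Ekedahl-Oort strata by Deligne-Lusztig varieties. We need
only the coarsest of these varieties.

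\begin{lem}\label{lem:Lagrangian}
For $1\leq b\leq\min(3,g-1)$ the family
$\{M\in X_\Lambda\,|\,b(M)\leq b\}$ has dimension at least $d(g-1,b)+1$.
\end{lem}

\begin{proof}
On $X_\Lambda$ the operator $\tau$ is a Frobenius over
$\mathbb{F}_{p^2}$. The condition says that a Lagrangian subspace meets
its Frobenius image in dimension at least $c-b$. For $b\leq c$ this is a
degeneracy locus of codimension at most $(c-b)(c-b+1)/2$, and it contains
the rational points. So its dimension is at least $b(g-b+1)/2$. This also
holds for $(g,b)=(4,3)$, where the locus is all of $X_\Lambda$. For
$b=1,2,3$ we have $b(g-b+1)/2=d(g-1,b)+1$.
\end{proof}

\subsection{Stable fibres}

\begin{lem}\label{lem:full-fibre}
Let $p=2$ and $\gamma=1-2\pi$, and consider a step with
$N^\pm\subset N_1$. Let $\Lambda\subset N_2$ be a $\tau$-stable lattice
with $F\Lambda\subset\Lambda^\vee$. For every $M'\in X(N')$ with
$\pi M'\subset\Lambda$, the fibres of $X^\gamma$ over $M'$ have dimension
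$g-1$.
\end{lem}

\begin{proof}
Fix $M^-$ and $v_0$. Let $u$ represent a point of the identity component
of $U(M')$, which has dimension $g-2$. For $z\in N^+$ put $v=v_0+u+z$,
$z_0=\pr{v_0}{z}$ and $z_1=\pr{Fv_0}{z}$. Using $Vv_0=-Fv_0$ we find
\begin{align*}
\pr{v}{Fv}&=\pr{u}{Fu}-z_1-z_1^\sigma,\\
\pr{Fv}{Vv}&=\pr{Fu}{Vu}+p(z_0^\sigma-z_0^{\sigma^{-1}}).
\end{align*}
By Lang's theorem we can choose $z$ such that both are integral, and we
may then change $z_0$ by any element of $p^{-1}W$. Let $M_0$ be the dual
of the $\D$-module $N^++M'+Wv+WFv$, and put $M=M_0+Wv+WFv$. The form is
integral on $M$ and the graded pieces are $M^+$, $M'$ and $M^-$, so $M$
is self-dual. Moreover $(F+V)v\in M_0$, so $M$ is a Dieudonn\'e lattice.
The classes of $u$ modulo $M'$ and of $z_0$ modulo $W$ give $g-1$
parameters.

By lemma \ref{lem:Lang} we have $\pi u\in V^{-1}\Lambda$. Hence
$\pi M\subset\Lambda+W\pi u$. On the last module $p\pr{\,}{\,}$ is
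integral, because the form is alternating and
$F\Lambda\subset\Lambda^\vee$. So $2\pi M\subset(\pi M)^\vee\subset M$,
and $M$ is $\gamma$-stable.
\end{proof}

\section{Proof of the main theorem \ref{thm:main}}

Put $b=g-a$ and write $\eta(b)$ for $\eta$. We must show that
$\dim\mathcal{R}_g(a)=d(g-1,b)+\eta(b)$.

Let $(A_0,\lambda_0)$ be a principally polarized superspecial abelian
variety with isocrystal $N$. Its polarized $p$-power quasi-isogenies give
the uniformization map $X(N)\to\mathcal{S}_g(k)$ of \cite{RZ96}. This map
preserves $a$-numbers. It has countable fibres, so it also preserves
dimensions. If $\gamma\neq\pm1$ is a quasi-isogeny of finite order of
$(A_0,\lambda_0)$ that preserves the Tate modules away from $p$, then
$X^\gamma$ maps to $\mathcal{R}_g(1)$.

\subsection{The upper bound}

If $\mathrm{Aut}(A,\lambda)\neq\{\pm1\}$, take an element of prime order
in $\mathrm{Aut}(A,\lambda)/\{\pm1\}$. One of its lifts $\gamma$ has
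prime order or satisfies $\gamma^2=-1$. The isocrystal of $A$ contains a
self-dual superspecial lattice, and there are only countably many triples
$(A_0,\lambda_0,\gamma)$. So $\mathcal{R}_g(1)$ is covered by countably
many families $X^\gamma$ of the kind studied in sections \ref{sec:tame}
and \ref{sec:wild}.

We check the assumption in proposition \ref{pro:three}. Let $p=3$, let
$\gamma$ have order $3$, and suppose that $A_2=(\gamma-1)A$ is a surface.
Let $E$ be the supersingular elliptic curve with its action of
$\mathbb{Z}[\zeta_3]$. Then
$\mathrm{Hom}_{\mathbb{Z}[\zeta_3]}(E,A_2)\otimes\mathbb{Q}$ is a
positive definite hermitian plane over $\mathbb{Q}(\zeta_3)$. It has a
self-dual lattice at every prime $\ell\neq3$, because $T_\ell A_2$ is an
orthogonal summand of $T_\ell A$. So its determinant is a local norm away
from $3$, and by reciprocity also at $3$. Since $-1$ is not a norm at
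$3$, the plane is anisotropic there. This means that $N_2$ has no
isotropic block.

Propositions \ref{pro:tame}, \ref{pro:five}, \ref{pro:four},
\ref{pro:three} and \ref{pro:two} now give $\eps(\gamma,b)\leq\eta(b)$,
except when $p=2$ and $\fl{a/2}=\fl{g/2}$. In that case
$d(g,b)=d(g-1,b)$, so the inequality holds as well.

The locus $\mathcal{R}_g(a)$ also contains the points with smaller $b$.
So it remains to see that $d(g-1,b)+\eta(b)$ is non-decreasing for
$0\leq b\leq g-1$. The function $\eta$ only drops for even $g$, at $b=4$
if $p=3$ and at $b=6$ if $p=2$, and it drops by one. There $g-b\geq2$, so
$d(g-1,b)-d(g-1,b-1)=\fl{(g-b)/2}\geq1$.

\subsection{The lower bound}

Let $E$ be a supersingular elliptic curve. The products of $E$ with
abelian varieties of dimension $g-1$ and $a$-number at least $a-1$ give
$\dim\mathcal{R}_g(a)\geq d(g-1,b)$. This settles the cases with
$\eta=0$. In the others we take $A_0=E^g$ with the product polarization
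and a diagonal automorphism $\gamma$.

Let $p=3$, with $g\geq4$ even and $1\leq b\leq3$. Take
$\gamma=(\zeta_3,\zeta_3,\zeta_3,\zeta_3,1,\dots,1)$. The hermitian form
attached to $N_2$ has rank $4$ and determinant $1$, so it is hyperbolic.
Hence we can choose $\Lambda=\Lambda_1\oplus\Lambda_2$ with
$\Lambda_i\subset N_i$ as in section \ref{sec:examples}, and with
$\Lambda_2$ stable under $\gamma$ and $\varphi$. Then
$(\gamma-1)\Lambda=F\Lambda_2\subset\Lambda^\vee$. So
$X_\Lambda\subset X^\gamma$, and lemma \ref{lem:Lagrangian} applies.

Let $p=2$, with $g$ even and $b=1$. Take any $X_\Lambda$ and a
$\tau$-stable point $M$ of it. By \cite{LO98} section 6.1 we can identify
$M$ with the polarized Dieudonn\'e module of $E^g$. For
$\gamma=(-1,1,\dots,1)$ we get
$(1-\gamma)\Lambda\subset2F^{-1}M=VM\subset\Lambda^\vee$. So again
$X_\Lambda\subset X^\gamma$, and the lemma gives dimension at least
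$d(g-1,1)+1$.

Let $p=2$ and $b\geq2$. Take $\gamma=(-1,1,\dots,1)$ and a step with
$N^\pm\subset N_1$. Let $\Lambda$ be the self-dual lattice in $N_2$.
Apply lemma \ref{lem:full-fibre} to all $M'=\Lambda\oplus M''$ with
$b(M'')\leq b-2$. By proposition \ref{pro:step} the resulting lattices
have $b(M)\leq b$. They form a family of dimension
\[
d(g-3,b-2)+g-1=d(g-1,b)+1.
\]

Finally let $p=2$, with $g$ even and $3\leq b\leq5$. Take
$\gamma=(1,1,-1,\dots,-1)$ and the step with $N'=N_2$. Choose a
Lagrangian family $X_\Lambda$ in $X(N_2)$ and apply lemma
\ref{lem:full-fibre} to all $M'\in X_\Lambda$ with $b(M')\leq b-2$. By
lemma \ref{lem:Lagrangian} we get a family of dimension at least
\[
d(g-3,b-2)+1+g-1=d(g-1,b)+2.
\]
This completes the proof.

\section{Generic automorphism groups}

In this section we deduce corollary \ref{cor:Oort}. Since
$\mathcal{S}_g(a)$ is pure-dimensional, Oort's conjecture holds for it if
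and only if the codimension in theorem \ref{thm:main} is positive. Put
$b=g-a$ as before.

For odd $g$ the codimension is $\fl{b/2}-\eta$. It is positive exactly
for $b\geq2$ if $p\geq3$, and for $b\geq4$ if $p=2$.

For even $g$ the codimension is $\lceil b/2\rceil-\eta$. If $p\geq5$ or
$(g,p)=(2,3)$, it is positive exactly for $b\geq1$. If $p=3$ and
$g\geq4$, it vanishes for $b\leq2$ and is positive for $b\geq3$. If
$p=2$, it vanishes for $b\leq4$ and is positive for $b\geq5$. These are
the entries of the table.

\end{document}
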